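\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\def\F{{\mathbb{F}}}
\def\Q{{\mathbb{Q}}}
\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\E{{\mathbb{E}}}
\def\cN{{\mathcal{N}}}
\def\hZ{\hat{{\mathbb Z}}}
\def\Ind{{\mathbf{1}}}
\def\Gr{\operatorname{Gr}}
\def\GL{\operatorname{GL}}

\begin{document}

\title{$(n,2)$-Besicovitch sets exist in $\hZ^n$ but not in $\Z_p^n$:\\ a short proof of the maximal bound for $2$-flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over the $p$-adics, as over the reals, a set of measure zero can contain a line segment in every direction. Dhar showed that in $\Z_p^n$ this is impossible for $2$-flats, by proving an $L^{n-1}$ bound for the associated maximal operator. We give a short self-contained proof which quotes no Kakeya estimate and uses neither the Fourier transform nor an interpolation theorem. For $n\ge 3$ it gives $L^q$ bounds in the optimal range $q>n/2$, with constants independent of $p$. Dhar's theorem is also stated for the profinite integers. We show that it is false there: for every $n\ge 3$ there is a compact set of measure zero in $\hZ^n$ containing a $2$-flat in every direction.
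\end{abstract}

\section{Introduction}

Besicovitch~\cite{Bes28} found sets of measure zero in the plane which contain a unit segment in each direction. Whether the same can be done in $\R^n$ with disks of dimension $k\ge 2$ is open in general. Bourgain~\cite{Bou91} ruled it out when $2^{k-1}+k\ge n$; see Oberlin~\cite{Obe07} and Li~\cite{Li26} for later work. This paper concerns the same question over the $p$-adic integers $\Z_p$ and the profinite integers $\hZ=\prod_p\Z_p$.

\begin{define}[Subspaces and Besicovitch sets]
Let $R$ be $\Z_p$ or $\hZ$. A $k$-dimensional subspace of $R^n$ is the span of $k$ vectors which are linearly independent modulo $p$ (modulo every prime, if $R=\hZ$). We write $\Gr(R^n,k)$ for the set of these subspaces. A Haar null set in $R^n$ is $(n,k)$-Besicovitch if each $U\in\Gr(R^n,k)$ can be translated into it.
\end{define}

Such sets exist for $k=1$ (see Hickman and Wright~\cite{HW18}). We give a simpler proof of the following theorem and of the maximal estimate behind it.

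\begin{thm}[Dhar~\cite{Dha23}]\label{thm:noBesi}
For $2\le k\le n$ there is no $(n,k)$-Besicovitch set in $\Z_p^n$.
\end{thm}

The results of \cite{Dha23} are stated for both $\Z_p$ and $\hZ$. We do not prove the statements for $\hZ$, because they are false.

\begin{thm}\label{thm:profinite}
For every $n\ge 3$ there is a compact $(n,2)$-Besicovitch set in $\hZ^n$.
\end{thm}

The $p$-adic results go back to the polynomial method, which Dvir~\cite{Dvi09} used to settle the Kakeya problem over finite fields. Ellenberg, Oberlin and Tao~\cite{EOT10} extended his bound to a maximal estimate with the help of random rotations, and the method was sharpened by using zeros of high multiplicity (see \cite{DKSS13}). Arsovski~\cite{Ars24} proved the $p$-adic Kakeya conjecture by running the polynomial method on roots of unity. Maximal estimates for lines followed, due to Salvatore~\cite{Sal22} over $\F_q[[t]]$ and to Dhar~\cite{Dha22} over $\Z/N\Z$.

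The proof in \cite{Dha23} starts from the maximal estimate of \cite{Dha22}, which in turn rests on rank bounds for matrices over truncated polynomial rings, a decoding lemma and a probabilistic argument. It then passes from lines to $2$-flats by Fourier analysis and Riesz--Thorin interpolation. We observe that for lines a bound on the \emph{first moment} of the maximal function is enough, and that such a bound can be read off from a single polynomial. This also improves the exponent $2(n-1)$ in \cite[Theorem~1.4]{Dha23}.

\begin{thm}\label{thm:quant}
Let $n\ge 3$, $\varepsilon>0$ and $0<\delta\le 1$. Suppose that $S\subseteq\Z_p^n$ is measurable and that each $U\in\Gr(\Z_p^n,2)$ has a translate in which $S$ has relative measure at least $\delta^2$. Then $S$ has measure at least $c_{n,\varepsilon}\delta^{n+\varepsilon}$, where $c_{n,\varepsilon}>0$ depends only on $n$ and $\varepsilon$.
\end{thm}

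\subsection{Maximal operator bounds for $2$-flats}

For a function $f$ on $R^n$ and $U\in\Gr(R^n,2)$ put
$$\cN^2f(U)=\sup_{a\in R^n}\int_U|f(a+x)|\,dx.$$
All integrals and norms are taken with respect to the invariant probability measures, and an integral of a non-measurable function is read as an upper integral. The main theorem is the following.

\begin{thm}[$q$ to $q$ norm bound for $\cN^2$]\label{thm:maxNorm}
Let $n\ge 3$ and $n/2<q<\infty$. There is a constant $C_{n,q}$ such that for every prime $p$ and every measurable $f:\Z_p^n\to\C$,
$$\|\cN^2f\|_{L^q(\Gr(\Z_p^n,2))}\le C_{n,q}\|f\|_{L^q(\Z_p^n)}.$$
\end{thm}

The choice $q=n-1$ gives the main theorem of \cite{Dha23} (Theorem~1.6 there) over $\Z_p$. For $n=2$ that theorem is trivial over either ring, since then $\cN^2f=\|f\|_1$. Over $\hZ$ with $n\ge3$, Theorem~\ref{thm:profinite} shows that there is no such bound for any finite $q$. So every case of that theorem is either proved or disproved here.

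The threshold $n/2$ is the one conjectured by Oberlin over the reals (see \cite{Li26}), and it is optimal. Indeed, $f=\sum_{j=1}^Jp^{2j}\Ind_{p^j\Z_p^n}$ has $\cN^2f\ge J$ everywhere, while $\|f\|_{n/2}\le 2J^{2/n}$ because at each point the sum is at most twice its largest term. In particular the endpoint bound in \cite[Conjecture~1.7]{Dha23} fails for $k=2$ and $n\ge3$.

\subsection{Proof overview}

The proof of Theorem~\ref{thm:maxNorm} has three steps.

\emph{Lines.} Given a function $g$ on $(\Z/N\Z)^d$, with $N$ a power of $p$, we choose a polynomial which vanishes to order $\lceil|g(x)|\rceil$ at the tuple of roots of unity corresponding to $x$. Modulo $p$ all the zeros along a line merge into one. The average order of this zero is estimated by splitting a polynomial into linear factors. This is Arsovski's method, and Lemma~\ref{lem:order} is an averaged form of his Schwartz--Zippel lemma \cite[Lemma~6]{Ars24}. Multiplicities are used to encode a function in \cite{Dha22}, where a stronger bound for lines is proved, and where it is remarked that the methods of \cite{Ars24,EOT10} would also handle prime powers.

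\emph{Sets.} We split the indicator of a set $S$ into scales, average along one direction of the $2$-flat, and apply the bound for lines to the other direction. This scheme is that of \cite{Bou91,Obe07,Dha23}. Since we only treat indicators, all the pieces are bounded by $1$, and a variance computation is enough to sum them. We get $\|\cN^2\Ind_S\|_1\le C\mu(S)^\theta$ for every $\theta<2/n$.

\emph{Functions.} We apply the last bound to the level sets of a randomly weighted maximum of the affine images of $f$. This takes us from sets to functions and from $L^1$ to $L^q$ at once. It is a variant of the random rotation argument of Stein and Sawyer~\cite{Ste61,Saw66}. The weights are max-stable, and they play the part of the stable variables in the factorization theory of Nikishin, Maurey and Pisier (compare \cite{Pis86}).

\subsection{Organization}
Section~\ref{sec-prelim} fixes notation and proves the bounds for lines. Section~\ref{sec-proofs} proves Theorem~\ref{thm:maxNorm} and deduces Theorems~\ref{thm:noBesi} and \ref{thm:quant}. Section~\ref{sec-profinite}, which is independent of the rest, contains the construction over $\hZ$.

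\section{Preliminaries}\label{sec-prelim}

\subsection{Facts about the $p$-adics}

We write $\mu$ for the Haar probability measure on $\Z_p^d$ and $\log$ for the natural logarithm. Unless we say otherwise, $\E_u$ is the average over all $u\in\Z_p^d$, including multiples of $p$. Vectors which are independent modulo $p$ extend to a basis. Hence $\GL_n(\Z_p)$ acts transitively on $\Gr(\Z_p^n,2)$, which therefore has a unique invariant probability measure.

Let $N$ be a power of $p$. A function on $\Z_p^d$ \emph{has period $N$} if it is constant on cosets of $N\Z_p^d$. We then also view it as a function on $(\Z/N\Z)^d$.

\begin{define}[X-ray transform]
For $g:\Z_p^d\to\R$ of period $N$ and $u\in\Z_p^d$ let
$$A_ug(x)=\int_{\Z_p}g(x+tu)\,dt=\frac1N\sum_{t=0}^{N-1}g(x+tu).$$
\end{define}

This depends only on $x$ and $u$ modulo $N$. Being an average over a subgroup, $A_u$ is an orthogonal projection on $L^2$ and increases no $L^r$ norm, $1\le r\le\infty$.

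We use three textbook facts. For the first two see \cite[Chapter~II]{Neu99}. The third is the Vitali--Carath\'eodory theorem \cite[Chapter~2]{Rud87}.
\begin{enumerate}
\item[(a)] If $\zeta$ is a primitive $N$th root of unity, then $\Z_p[\zeta]$ is a discrete valuation ring with residue field $\F_p$, and $\zeta$ reduces to $1$.
\item[(b)] The valuation $v$ on $\F_p(T)$ given by the order of vanishing at $T=1$ extends to an algebraic closure of $\F_p(T)$. As usual $v(0)=\infty$.
\item[(c)] An integrable function $\phi\ge0$ on $\Z_p^n$ is bounded above, at every point, by lower semicontinuous functions whose integrals are arbitrarily close to that of $\phi$.
\end{enumerate}

\subsection{A first moment bound for lines over $\Z/p^j\Z$}

For a vector $u$ of non-negative integers we write $T^u=(T^{u_1},\dots,T^{u_d})$.

\begin{lem}[Average order of vanishing]\label{lem:order}
Let $M$ be a power of $p$, and let $Q\in\F_p[y_1,\dots,y_d]$ be non-zero and of degree at most $D$ in each variable. For $u$ uniform in $\{0,\dots,M-1\}^d$,
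$$\E_u\min\{M,\,v(Q(T^u))\}\le dD(1+\log M).$$
\end{lem}

\begin{proof}
On the algebraic closure of $\F_p(T)$ put $v_M(z)=\min\{M,\max\{0,v(z)\}\}$, and note that $v_M(zz')\le v_M(z)+v_M(z')$. We first show that for any $\alpha$ in this field, and $s$ uniform in $\{0,\dots,M-1\}$,
\begin{equation}\label{eq:linear}
\E_s\,v_M(T^s-\alpha)\le 1+\log M.
\end{equation}
If $s-s'=p^ib$ with $p\nmid b$, then $T^s-T^{s'}=T^{s'}(T^b-1)^{p^i}$ has valuation $p^i$. So for $1\le r<M$, all $s$ with $v(T^s-\alpha)>r$ are congruent modulo the least power of $p$ exceeding $r$. That power divides $M$, so these $s$ have probability at most $1/r$. The expectation in \eqref{eq:linear} is thus at most $1+\int_1^M dr/r$, as claimed.

Now we induct on $d$, the case $d=0$ being trivial. Let $Q_1(y_1,\dots,y_{d-1})\ne0$ be the leading coefficient of $Q$ as a polynomial in $y_d$, and fix $u'=(u_1,\dots,u_{d-1})$. If $Q_1(T^{u'})\neq0$, then $Q(T^{u'},y_d)=Q_1(T^{u'})\prod_i(y_d-\alpha_i)$ with at most $D$ linear factors, and \eqref{eq:linear} gives
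$$\E_{u_d}\,v_M(Q(T^u))\le v_M(Q_1(T^{u'}))+D(1+\log M).$$
This also holds if $Q_1(T^{u'})=0$, as the right side is then at least $M$. Average over $u'$ and apply the induction hypothesis to $Q_1$.
\end{proof}

\begin{lem}[First moment bound for lines]\label{lem:lines}
Let $N=p^j$ with $j\ge1$. If $g:\Z_p^d\to\R$ has period $N$, then
$$\E_u\|A_ug\|_\infty\le 10d\,(\log N)\,\|g\|_d.$$
\end{lem}

\begin{proof}
Scale so that $\|g\|_d=1$ and let $m=\lceil|g|\rceil$. Then $\|m\|_d\le2$, that is,
$$\sum_{x\in(\Z/N\Z)^d}m(x)^d\le(2N)^d.$$
In particular $m\le 2N$. Let $\zeta$ be a primitive $N$th root of unity. For a polynomial in $d$ variables, vanishing to order at least $m(x)$ at $(\zeta^{x_1},\dots,\zeta^{x_d})$ amounts to at most $m(x)^d$ linear conditions, one for each monomial of degree less than $m(x)$. As $(2N)^d<(2N+1)^d$, some non-zero $P$ over $\Q_p(\zeta)$, of degree at most $2N$ in each variable, satisfies these conditions for all $x$. By (a) we can scale $P$ so that its coefficients lie in $\Z_p[\zeta]$ and its reduction $Q\in\F_p[y_1,\dots,y_d]$ is non-zero.

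Let $a,u$ be vectors of non-negative integers. The polynomial $P(\zeta^{a_1}T^{u_1},\dots,\zeta^{a_d}T^{u_d})$ vanishes to order at least $m(a+tu)$ at $T=\zeta^t$. It is therefore divisible by
$$\prod_{t=0}^{N-1}(T-\zeta^t)^{m(a+tu)},$$
and since this product is monic, the quotient lies in $\Z_p[\zeta][T]$. Reducing to $\F_p[T]$ gives
$$v(Q(T^u))\ge\sum_{t=0}^{N-1}m(a+tu)\ge N\,|A_ug(a)|.$$
The left side does not depend on $a$, and the sum in the middle is at most $2N^2\le N^3$. Hence
$$N\|A_ug\|_\infty\le\min\{N^3,\,v(Q(T^u))\}.$$
A uniform $u\in\{0,\dots,N^3-1\}^d$ is uniform modulo $N$. So Lemma~\ref{lem:order}, with $M=N^3$ and $D=2N$, gives $\E_u\|A_ug\|_\infty\le2d(1+3\log N)\le10d\log N$.
\end{proof}

\subsection{The X-ray transform at a single scale}

\begin{lem}\label{lem:xray}
Let $n\ge3$ and $j\ge1$. Suppose that $h:\Z_p^n\to[-1,1]$ has period $p^j$ and has mean zero on every coset of $p^{j-1}\Z_p^n$. Then
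$$\E_u\|A_uh\|_{n-1}\le\min\left\{p^{-j/(n-1)},\ 10n(\log p^j)\,\|h\|_1^{2/n}\right\}.$$
\end{lem}

\begin{proof}
If $t\notin p^j\Z_p$ and $u$ is uniform, then $x+tu$ is uniform on a coset of $p^i\Z_p^n$ with $i\le j-1$, so $\E_uh(x+tu)=0$. The remaining $t$ have measure $p^{-j}$. As $A_u$ is an orthogonal projection,
$$\E_u\|A_uh\|_{n-1}^{n-1}\le\E_u\|A_uh\|_2^2=\int_{\Z_p^n}\int_{\Z_p}h(x)\,\E_uh(x+tu)\,dt\,dx\le p^{-j}.$$
Jensen's inequality gives the first bound.

For the second we use $\|A_uh\|_{n-1}^{n-1}\le\|A_uh\|_\infty^{n-2}\|h\|_1$ and $\|h\|_n\le\|h\|_1^{1/n}$. By Jensen's inequality and Lemma~\ref{lem:lines},
$$\E_u\|A_uh\|_{n-1}\le\left(10n(\log p^j)\|h\|_1^{1/n}\right)^{\frac{n-2}{n-1}}\|h\|_1^{\frac1{n-1}}\le10n(\log p^j)\,\|h\|_1^{2/n}.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thm:maxNorm}}\label{sec-proofs}

Fix $\theta$ with $1/q<\theta<2/n$. We begin with sets.

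\begin{claim}\label{claim:sets}
There is a constant $C$, depending only on $n$ and $\theta$, such that $\|\cN^2\Ind_S\|_1\le C\mu(S)^\theta$ whenever $\Ind_S$ has period a power of $p$.
\end{claim}

\begin{proof}
Let $s_j(x)$ be the average of $\Ind_S$ over $x+p^j\Z_p^n$, and let $h_j=s_j-s_{j-1}$. Then
$$\Ind_S=\mu(S)+\sum_{j\ge1}h_j,$$
where the sum is finite. Each $h_j$ satisfies the hypotheses of Lemma~\ref{lem:xray}, and $\|h_j\|_1\le2\mu(S)$.

Suppose $u\not\equiv0\pmod p$ and extend $u$ to a basis of $\Z_p^n$. In these coordinates $A_uh_j$ is a function, of period $p^j$, of the other $n-1$ coordinates only. Lemma~\ref{lem:lines} with $d=n-1$ therefore gives
$$\E_w\|A_wA_uh_j\|_\infty\le10n(\log p^j)\,\|A_uh_j\|_{n-1}.$$

Now choose $u,w\in\Z_p^n$ independently and uniformly. They are linearly independent modulo $p$ with probability $(1-p^{-n})(1-p^{1-n})\ge1/2$. Conditioned on this, their span $U$ has the invariant distribution on $\Gr(\Z_p^n,2)$, and
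$$\cN^2\Ind_S(U)=\|A_wA_u\Ind_S\|_\infty\le\mu(S)+\sum_{j\ge1}\|A_wA_uh_j\|_\infty.$$
Taking expectations,
$$\tfrac12\|\cN^2\Ind_S\|_1\le\mu(S)+\sum_{j\ge1}10n(\log p^j)\,\E_u\|A_uh_j\|_{n-1}.$$
Put $\eta=1-n\theta/2\in(0,1)$. By Lemma~\ref{lem:xray} and the inequality $\min\{X,Y\}\le X^\eta Y^{1-\eta}$, the right side is at most
$$\mu(S)^\theta+(2\mu(S))^\theta\sum_{j\ge1}(10n\log p^j)^2\,p^{-j\eta/(n-1)}.$$
The $j$th term of the series is $O_{n,\eta}(p^{-j\eta/n})$ and $p\ge2$, so the sum is bounded independently of $p$.
\end{proof}

\paragraph{Periodic functions.}
Let $f\ge0$ have period $N$, a power of $p$, and scale so that $\|f\|_q=1$. Then $\cN^2f(U)$ depends only on $U$ modulo $N$. Let $G$ be the finite group of invertible affine maps of $(\Z/N\Z)^n$. It acts transitively on points and, through linear parts, on the reductions of $2$-dimensional subspaces. Moreover $\cN^2(f\circ\gamma)(U)=\cN^2f(\gamma U)$ for $\gamma\in G$. So for every $x$ and every $U$,
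\begin{equation}\label{eq:transitive}
\frac1{|G|}\sum_{\gamma\in G}f(\gamma x)^q=1,\qquad\frac1{|G|}\sum_{\gamma\in G}\cN^2(f\circ\gamma)(U)^q=\|\cN^2f\|_q^q.
\end{equation}
Take independent random variables $\xi_\gamma>0$, $\gamma\in G$, with $\Pr[\xi_\gamma\le t]=\exp(-t^{-q}/|G|)$ for $t>0$. By independence, for any numbers $c_\gamma\ge0$,
\begin{equation}\label{eq:stable}
\Pr\Big[\max_\gamma\xi_\gamma c_\gamma\le t\Big]=\exp\Big(-\frac{t^{-q}}{|G|}\sum_\gamma c_\gamma^q\Big).
\end{equation}
Consider the random function $F=\max_\gamma\xi_\gamma\,(f\circ\gamma)$. It has period $N$, and $\cN^2F\ge\max_\gamma\xi_\gamma\,\cN^2(f\circ\gamma)$. By \eqref{eq:transitive} and \eqref{eq:stable}, for every $x$ and $U$,
$$\Pr[F(x)>t]=1-e^{-t^{-q}}\le\min\{1,t^{-q}\},\qquad\Pr\big[\cN^2F(U)>\|\cN^2f\|_q\big]\ge1-\frac1e>\frac12.$$
Writing $F=\int_0^\infty\Ind_{\{F>t\}}\,dt$, and using Claim~\ref{claim:sets} and then Jensen's inequality (note $\theta<1$), we get
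\begin{align*}
\tfrac12\|\cN^2f\|_q\le\E\|\cN^2F\|_1&\le\int_0^\infty\E\|\cN^2\Ind_{\{F>t\}}\|_1\,dt\\
&\le C\int_0^\infty\big(\E\,\mu\{F>t\}\big)^\theta\,dt\le C\int_0^\infty\min\{1,t^{-q\theta}\}\,dt.
\end{align*}
The last integral is finite because $q\theta>1$. This proves the theorem for periodic $f$, with $C_{n,q}=2Cq\theta/(q\theta-1)$.

\paragraph{General functions.}
Let $f$ be measurable with $\|f\|_q<\infty$, and let $\varepsilon>0$. By (c), applied to $|f|^q$, there is a lower semicontinuous $g$ with $g\ge|f|$ everywhere and $\|g\|_q\le\|f\|_q+\varepsilon$. The periodic functions $g_k(x)=\min\{k,\inf_{x+p^k\Z_p^n}g\}$ increase to $g$ at every point. By monotone convergence on each flat, $\cN^2g_k$ increases to $\cN^2g\ge\cN^2f$. Hence
$$\|\cN^2f\|_q\le\lim_{k\to\infty}\|\cN^2g_k\|_q\le C_{n,q}(\|f\|_q+\varepsilon).$$
Letting $\varepsilon\to0$ finishes the proof of Theorem~\ref{thm:maxNorm}.\qed

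\begin{proof}[Proof of Theorems~\ref{thm:quant} and \ref{thm:noBesi}]
In Theorem~\ref{thm:quant} we have $\cN^2\Ind_S\ge\delta^2$ everywhere, so $\delta^2\le C_{n,q}\,\mu(S)^{1/q}$. Take $q=(n+\varepsilon)/2$. Theorem~\ref{thm:noBesi} is trivial for $n=2$. For $n\ge3$ it follows from the case $\delta=1$, since each $2$-dimensional subspace lies in a $k$-dimensional one.
\end{proof}

\section{Proof of Theorem~\ref{thm:profinite}}\label{sec-profinite}

A subset of $\F_p^3$ can contain a plane in every direction and still omit a proportion of about $1/(2p)$ of the points. This is known: it is obtained in \cite{KLSS11} by combining the quadratic residue construction of Mockenhaupt and Tao~\cite{MT04} with a lifting argument from \cite{EOT10}. What we add is that these proportions have a divergent sum over the primes. We include the finite construction for completeness.

For an odd prime $p$ let
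$$B_p=\{x\in\F_p^3:\ x_3=0,\ x_1\ne0,\ x_1^2+x_2\text{ is not a square}\},$$
where $0$ counts as a square. Then $|B_p|=(p-1)^2/2$.

\begin{claim}\label{claim:avoid}
Every subspace $V\subseteq\F_p^3$ of dimension at most $2$ has a translate disjoint from $B_p$.
\end{claim}

\begin{proof}
We may assume $\dim V=2$. Let $H=\{x_3=0\}$, which contains $B_p$. If $V=H$, translate by $(0,0,1)$. Otherwise $V\cap H$ is a line. If it is spanned by $(0,1,0)$, then $V$ itself misses $B_p$. If not, it is spanned by $(1,2c,0)$ for some $c\in\F_p$. Then $V+(0,c^2,0)$ meets $H$ in the points $(t,2ct+c^2,0)$, and at these points $x_1^2+x_2=(t+c)^2$ is a square.
\end{proof}

For $n\ge3$ let $\pi_p:\hZ^n\to\F_p^3$ reduce the first three coordinates modulo $p$, and put
$$K=\{x\in\hZ^n:\ \pi_p(x)\notin B_p\text{ for every odd prime }p\}.$$
This set is closed, and so compact. Since $\hZ^n=\prod_p\Z_p^n$ and $\sum_p1/p=\infty$, its Haar measure is
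$$\prod_{p\text{ odd}}\left(1-\frac{(p-1)^2}{2p^3}\right)=0.$$
Let $U\in\Gr(\hZ^n,2)$. Each $\pi_p(U)$ is spanned by two vectors, so Claim~\ref{claim:avoid} gives $a_p\in\F_p^3$ such that $a_p+\pi_p(U)$ misses $B_p$. Choose $a\in\prod_p\Z_p^n$ with $\pi_p(a)=a_p$ for all odd $p$. Then $a+U\subseteq K$, which proves Theorem~\ref{thm:profinite}.\qed

\medskip

The maximal bound over $\hZ$ fails even for locally constant functions. If we impose the conditions defining $K$ at finitely many primes only, we get open and closed sets $S$ of arbitrarily small measure with $\cN^2\Ind_S=1$ everywhere.

One step of \cite[Section~3]{Dha23} which does not carry over from $\Z_p$ to $\hZ$ is the following. The part of $f$ whose frequencies have order in $[(i+1)!,(i+2)!)$ is taken there to have period $(i+2)!$, but an order in this range need not divide $(i+2)!$. Our arguments leave open whether $(n,k)$-Besicovitch sets exist in $\hZ^n$ for $3\le k<n$.

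\end{document}
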